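\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\EXP}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\prob}[1]{\mathsf{Pr}\!\left(#1\right)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ginf}{G^{\infty}}
\newcommand{\Ps}{\mathcal{P}^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\lrA}{\Leftrightarrow}

\begin{document}
\title{On Infinite Flow Stability of Random Chains\\ Without Steady State or Feedback Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the dynamics driven by a random chain of stochastic matrices converges and has the components of the infinite flow graph as its ergodicity classes. Touri and Nedi\'c proved that it does so if the chain has a positive steady state in expectation and weak feedback property. We give a necessary and sufficient condition that applies to every random chain. For independent chains, we show that randomness can only split the limiting classes of the expected chain into parts of equal weight. This identifies exactly the steady states for which the feedback assumption can be dropped. It also shows that a strongly aperiodic independent chain is almost surely ergodic, or infinite flow stable, if and only if its expected chain is, with no assumption of steady state, balance or stationarity. We apply the results to broadcast over directed networks and to correlated link failures.
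\end{abstract}

\textit{keywords:} Ergodicity, ergodicity classes, infinite flow, jets, product of random matrices.

\section{Introduction}
Backward products of random stochastic matrices describe gossip protocols, averaging over unreliable links, and opinion formation. If the matrices are i.i.d.\ and have positive diagonals, consensus occurs almost surely exactly when it occurs for the expected matrix~\cite{TSJ08}, and this extends to stationary ergodic sequences~\cite{TSJ10}. For time-varying distributions, Touri and Nedi\'c~\cite{TN11,TNapprox} proposed to read the limit from the \emph{infinite flow graph}, which joins two agents when the total weight they exchange is infinite. Their Extended Infinite Flow Theorem~\cite[Theorem~6]{TNapprox} concerns independent chains that, up to a summable perturbation, have a common steady state $\pi>0$ in expectation and weak feedback property. It states that the dynamics converges almost surely and that the ergodicity classes are the components of this graph. This conclusion is now called \emph{infinite flow stability}.

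Our objective is to remove the hypotheses of that theorem. We find the exact condition for its conclusion, and then determine what the expected chain says about that condition.

The most general earlier result for random chains that we know is~\cite[Theorem~4]{TN14}. It retains weak feedback, allows dependent matrices, and replaces $\pi$ by time-varying weights bounded away from zero. Chains admitting such weights form the class $\Ps$. This class is restrictive: by Parasnis, Franceschetti and Touri~\cite{PFT}, a deterministic chain with diagonals bounded below belongs to $\Ps$ if and only if influence in the network is approximately reciprocal. A network with a leader and followers is therefore excluded. For \emph{deterministic} chains, feedback has been replaced by a necessary and sufficient condition on time-varying cuts, in~\cite{TNback} for doubly stochastic chains and by Bolouki and Malham\'e~\cite{BM} for all of $\Ps$.

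The work~\cite{BM} rests on the decomposition-separation theorem of Kolmogorov, Blackwell, Cohn and Sonin~\cite{Kol,Bla,Son87,Son08}, which is also our starting point. Applied to a sample path, that theorem produces cuts and weights that may depend on the future, so hypotheses on expected values cannot be brought to bear on them. We prove a version in which the cuts depend only on the past. The equal weights that we then find have a precedent in Friedman's theorem on finite automata~\cite{Fri} (see also~\cite{GP}), which corresponds to i.i.d.\ matrices with entries $0$ and $1$.

The contributions are as follows. (1) We give a \emph{necessary and sufficient condition for almost sure infinite flow stability of an arbitrary random chain} (Theorem~\ref{thm:exact}). The theorems of~\cite{TNapprox,TN14} quoted above are special cases. (2) We prove an \emph{equal-weight decomposition of an arbitrary independent chain} (Theorem~\ref{thm:decomp}). It shows, for instance, that the feedback hypothesis of~\cite{TNapprox} is superfluous if and only if the subset sums of $\pi$ are distinct (Corollary~\ref{cor:arith}). (3) We prove that \emph{the expected chain decides ergodicity and infinite flow stability} for a class that contains all strongly aperiodic independent chains, whether or not they are in $\Ps$ (Theorem~\ref{thm:transfer}). No weaker hypothesis on the expected chain guarantees even convergence (Proposition~\ref{prop:optimal}), and beyond this hypothesis no finite number of moments decides convergence (Example~\ref{ex:moments}).

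Section~\ref{sec:formulation} formulates the problem and collects deterministic facts. Section~\ref{sec:barrier} constructs the cuts. Section~\ref{sec:exact} treats arbitrary random chains and Section~\ref{sec:independent} treats independent ones. Section~\ref{sec:applications} contains two applications, and Section~\ref{sec:conclusion} concludes.

\medskip
\noindent{\bf Notation and Basic Terminology.}
Let $[m]=\{1,\ldots,m\}$. Vectors are columns, $e_i$ is the $i$th unit vector, $e$ is the all-ones vector, and $\one_S$ is the indicator vector of $S\subseteq[m]$. A nonnegative vector is stochastic if its entries sum to one, and a matrix is stochastic if its rows are. For a stochastic vector $v$, put $v(S)=v^T\one_S$ and $\|y\|_v=\sum_iv_i|y_i|$. For a sequence $v=\{v(k)\}$, put $v(k,S)=v(k)^T\one_S$. The $i$th column of a matrix $A$ is $A^i$. For stochastic $A$,
\[A_S=\sum_{i\in S,\,j\notin S}(A_{ij}+A_{ji})=\|A\one_S-\one_S\|_1 .\]
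A \emph{chain} $A=\{A(k)\}_{k\ge0}$ is a sequence of $m\times m$ stochastic matrices. We write $A(k:t)=A(k-1)\cdots A(t)$ for $k>t$, and $A(t:t)=I$.

\section{Problem Formulation and Motivation}\label{sec:formulation}

\subsection{Problem of Interest and Basic Concepts}
A \emph{trajectory} of a chain $A$ is a solution of
\[x(k+1)=A(k)x(k)\qquad\mbox{for }k\ge t,\]
with any starting time $t\ge0$ and any $x(t)\in\mathbb{R}^m$. As in~\cite{TNapprox}, an index $i$ is \emph{ergodic} if $x_i(k)$ converges for every trajectory, and $A$ is \emph{stable} if all indices are ergodic. We write $i\lra j$ if $x_i(k)-x_j(k)\to0$ for every trajectory, and $i\lrA j$ if in addition $i$ and $j$ are ergodic. The classes of $\lra$ are the \emph{ergodicity classes}, and the chain is \emph{ergodic} if there is only one.

\begin{definition}
The infinite flow graph $\Ginf$ of $A$ joins $i\ne j$ when $\sum_k(A_{ij}(k)+A_{ji}(k))=\infty$. A connected component $C$ of $\Ginf$ is ergodic if $i\lrA j$ for all $i,j\in C$. The chain is infinite flow stable if every component is ergodic.
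\end{definition}

Indices in different components never satisfy $i\lra j$~\cite[Lemma~2]{TNapprox}. So infinite flow stability means that the chain is stable and its ergodicity classes are the components. If $\sum_k\|A(k)-B(k)\|<\infty$, then $B$ is called an $\ell_1$-approximation of $A$. In that case the two chains have the same graph, the same ergodic indices and the same relation $\lra$~\cite[Lemma~1]{TNapprox}. We therefore need not carry such perturbations in our statements.

A \emph{random chain} $W$ comes with a filtration $\{\F_k\}$ such that $W(k)$ is $\F_{k+1}$-measurable. The notions above apply to its sample paths. If the matrices are independent, we take $\F_k=\sigma(W(0),\ldots,W(k-1))$ and call $\bar W(k)=\EXP{W(k)}$ the \emph{expected chain}. A series of independent $[0,1]$-valued variables converges a.s.\ if the series of means converges, and diverges a.s.\ otherwise. Hence $W$ and $\bar W$ a.s.\ have the same infinite flow graph. The following notions are from~\cite{TN11,TN14}.

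\begin{definition}
\begin{enumerate}[(a)]
\item $W$ has weak feedback property if, for some $\gamma>0$, all $k$ and all $i\ne j$,
\[\EXP{W^i(k)^TW^j(k)\mid\F_k}\ge\gamma\,\EXP{W_{ij}(k)+W_{ji}(k)\mid\F_k}.\]
\item An independent chain is strongly aperiodic if $\EXP{W_{ii}(k)W_{ij}(k)}\ge\gamma\,\EXP{W_{ij}(k)}$ for some $\gamma>0$, all $k$ and all $i\ne j$. This holds, in particular, if $W_{ii}(k)\ge\gamma$ a.s.\ for all $i,k$.
\item An absolute probability process is an adapted sequence $\rho$ of stochastic vectors with $\EXP{\rho(k+1)^TW(k)\mid\F_k}=\rho(k)^T$ for all $k$. The chain is in $\Ps$ if it has such a process whose entries are all at least some constant $p^*>0$.
\end{enumerate}
\end{definition}

A common steady state in expectation is a constant, deterministic absolute probability process of an independent chain.

\subsection{Jets and a Motivating Example}
A \emph{jet} is a sequence $S=\{S(k)\}$ of subsets of $[m]$. Its \emph{flow} in a chain $A$, with respect to a sequence $v$ of stochastic vectors, is
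\begin{equation}\label{eq:flow}
\Phi^A_v(S)=\sum_{k\ge0}\big\|\one_{S(k+1)}-A(k)\one_{S(k)}\big\|_{v(k+1)} .
\end{equation}
The $k$th term is the sum of $v_i(k+1)A_{ij}(k)$ over the pairs $(i,j)$ for which exactly one of $i\in S(k+1)$ and $j\in S(k)$ holds. The infinite flow graph sees only constant jets, and this can be insufficient.

\begin{example}\label{ex:swap}
Let $m=3$. At each time, independently, agents $1$ and $2$ exchange their values with probability $1/2$ and keep them otherwise. Agent $3$ takes the average of all three values. Since $W^i(k)^TW^j(k)\ge1/9$, the chain has weak feedback property. The expected chain is ergodic, with steady state $\pi=(\frac12,\frac12,0)^T$, but $W$ is not ergodic. The obstruction is the random jet $S(k)\subset\{1,2\}$ that follows the initial value of agent $1$. It is adapted, has zero flow with respect to $\pi$, and has weight $1/2$.
\end{example}

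We will see that every failure of infinite flow stability is due to an adapted jet of finite flow, and that the value $1/2$ is no accident.

\subsection{Absolute Probability Sequences}
An \emph{absolute probability sequence} of a deterministic chain $A$ is a sequence $\pi$ of stochastic vectors with $\pi(k+1)^TA(k)=\pi(k)^T$ for all $k$~\cite{Kol}. It satisfies
\begin{equation}\label{eq:contract}
\|A(k)y\|_{\pi(k+1)}\le\|y\|_{\pi(k)}\qquad\mbox{for all }y.
\end{equation}
We say that a component $C$ of $\Ginf$ \emph{carries} $\pi$ if $\pi(k,C)\to1$. The next lemma is essentially classical; see~\cite{Bla,Son08}, and~\cite{BMSM} for the comparison with $\Ginf$. We prove it in the form we need.

\begin{lemma}\label{lem:det}
The absolute probability sequences of $A$ form a simplex with vertices $\pi^1,\ldots,\pi^c$, where $1\le c\le m$. We call $c$ the rank of $A$. Moreover:
\begin{enumerate}[(a)]
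\item $\|\pi^a(k)-\pi^b(k)\|_1\to2$ for $a\ne b$.
\item Along any trajectory, $\xi_a=\pi^a(k)^Tx(k)$ is constant and $\|x(k)-\xi_ae\|_{\pi^a(k)}\to0$.
\item Every vertex is carried by a component, and every component carries a vertex. A component is ergodic if and only if it carries only one. The chain is ergodic if and only if $c=1$.
\item If $\Phi^A_{\pi^a}(S)<\infty$, then $\pi^a(k,S(k))$ converges to $0$ or to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any sequence of times tending to infinity has a subsequence $k_n$ along which $A(k_n:t)\to Q(t)$ for every $t$ and $Q(k_n)\to P$. We have $Q(t)=Q(s)A(s:t)$ for $s\ge t$. Taking $s=k_n$ gives $Q(t)=PQ(t)$, and then taking $t=k_n$ gives $P=P^2$. The recurrent classes of the idempotent stochastic matrix $P$ yield stochastic vectors $\nu^1,\ldots,\nu^c$ with disjoint supports. Each row of $P$ is a convex combination of them, and the rows indexed by the support of $\nu^a$ equal $\nu^a$.

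Put $\pi^a(t)^T=(\nu^a)^TQ(t)$. This is an absolute probability sequence, and $\pi^a(k_n)\to\nu^a$. Since $\|\pi^a(k)-\pi^b(k)\|_1$ is nondecreasing in $k$, we obtain (a). The disjoint supports also show that the $\pi^a$ are linearly independent. If $\pi$ is any absolute probability sequence and $v$ is a limit point of $\pi(k_n)$, then $\pi(t)^T=v^TQ(t)=v^TPQ(t)$ for all $t$. So $\pi$ is a convex combination of the $\pi^a$.

(b) By~\eqref{eq:contract}, $\|x(k)-\xi_ae\|_{\pi^a(k)}$ is nonincreasing. It tends to zero along $k_n$, because $x(k_n)\to PQ(t)x(t)$ and this vector equals $\xi_a$ on the support of $\nu^a$.

(c) For a component $C$, the series $\sum_k\|A(k)\one_C-\one_C\|_\infty$ converges. Hence $Q(t)\one_C\to\one_C$ and $P\one_C=\one_C$. Thus $P$ is block diagonal with respect to the components, each $\nu^a$ is supported in one component, and each component supports some $\nu^a$. The sequence $\pi^a(k,C)$ has summable increments, so it converges to $\nu^a(C)$. This proves the first assertion.

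Suppose $C$ carries only $\pi^a$. Then all rows of $Q(t)=PQ(t)$ indexed by $C$ equal $\pi^a(t)^T$. This limit does not depend on the subsequence, so $C$ is ergodic. Conversely, if $i\lra j$ for all $i,j\in C$, then the rows of $Q(t)$ indexed by $C$ coincide for each $t$. So any two vertices carried by $C$ coincide. The same argument with $[m]$ in place of $C$ proves the last assertion.

(d) Let $\varepsilon_t$ be the sum of the terms with $k\ge t$ in~\eqref{eq:flow}. Telescoping with~\eqref{eq:contract} gives
\[\|\one_{S(k)}-A(k:t)\one_{S(t)}\|_{\pi^a(k)}\le\varepsilon_t\qquad\mbox{for }k\ge t.\]
So $p_k=\pi^a(k,S(k))$ satisfies $|p_k-p_t|\le\varepsilon_t$ and converges to some $p$. By (b), the left side above tends to $p(1-p_t)+(1-p)p_t$ as $k\to\infty$. Letting $t\to\infty$ gives $2p(1-p)=0$.
\end{proof}

\section{Separation of Jets}\label{sec:barrier}
To obtain a jet of finite flow from a trajectory, we cut the agents at a threshold $d_k$. Sonin~\cite{Son87} proved that suitable thresholds, called barriers, exist for every bounded martingale taking a bounded number of values at each time. Gordon and Sonin~\cite{GS} showed that they cannot always be constant. We need barriers that are computed from the past matrices alone and work for all absolute probability sequences at once.

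\begin{lemma}[Barrier Lemma]\label{lem:barrier}
Let $R>0$ and let $J$ be a nonempty bounded open interval. There are a constant $K=K(m,R,|J|)$ and a rule with the following properties. To every chain $A$ and every trajectory started at a time $t$ with $\max_ix_i(t)-\min_ix_i(t)\le R$, the rule assigns numbers $d_k\in J$, $k\ge t$. Each $d_k$ is a Borel function of $x(t),A(t),\ldots,A(k-1)$. The sets $S(k)=\{i: x_i(k)>d_k\}$ satisfy
\begin{equation}\label{eq:barrier}
\sum_{k\ge t}\big\|\one_{S(k+1)}-A(k)\one_{S(k)}\big\|_{\pi(k+1)}\le K
\end{equation}
for every absolute probability sequence $\pi$ of $A$.
\end{lemma}
\begin{proof}
A \emph{walk from time $T$} is a Markov chain $X_T,X_{T-1},\ldots,X_t$ with any initial law and with $\prob{X_k=j\mid X_{k+1}=i}=A_{ij}(k)$. The values $Y_k=x_{X_k}(k)$ form a martingale as $k$ decreases. Therefore
\begin{equation}\label{eq:qv}
\sum_{k=t}^{T-1}\EXP{(Y_k-Y_{k+1})^2}\le R^2 .
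\end{equation}
Call the step between $k+1$ and $k$ a \emph{crossing} if exactly one of $Y_{k+1}>d_{k+1}$ and $Y_k>d_k$ holds. If $X_T$ has law $\pi(T)$, the expected number of crossings is the sum of the terms with $k<T$ in~\eqref{eq:barrier}. It thus suffices to prove the following claim for $n=m$.

\emph{For each $J$ there are a rule, depending on the past as stated, and a constant $K_n(|J|)$ such that the following holds for every $T\ge t$. If at each time in $[t,T]$ at most $n$ coordinates of the trajectory lie in $J$, then every walk from time $T$ has at most $K_n(|J|)$ crossings in expectation.}

We use induction on $n$. For $n=0$, let $d_k$ be the midpoint of $J$. A crossing is then a jump over $J$, so $K_0=R^2/|J|^2$ works by~\eqref{eq:qv}.

\noindent\underline{The rule}: Let $n\ge1$. After a translation, $J=(-4\delta,4\delta)$. Put $J'=(-2\delta,2\delta)$, $J_+=(-2\delta,-\delta)$ and $J_-=(\delta,2\delta)$. For $s\le k$, define
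\[D_\pm(k,s)=\min_i\sum_jA_{ij}(k:s)\,|x_j(s)\mp\delta| .\]
Both quantities are nondecreasing in $k$, because $A(k+1:s)=A(k)A(k:s)$. Let $t_0=t$, and let $t_{h+1}$ be the first $k>t_h$ at which $D_+(k,t_h)$ and $D_-(k,t_h)$ both exceed $2\delta$, or $\infty$ if there is none. Call $[t_h,t_{h+1})$ the $h$th \emph{epoch}. Its \emph{first phase} consists of the times with $D_+(k,t_h)\le2\delta$, and its \emph{second phase} of the remaining times. Both phases are intervals, possibly empty. In a first phase, run the rule of order $n-1$ for $J_+$, started at the beginning of that phase. In a second phase, do the same with $J_-$. The resulting $d_k$ lies in $J'$. It is determined by finitely many inequalities between continuous functions of $x(t),A(t),\ldots,A(k-1)$.

The induction hypothesis applies to each phase, up to time $T$. Indeed, during a first phase some coordinate lies in $[-\delta,3\delta]\subset J\setminus J_+$, so at most $n-1$ coordinates lie in $J_+$. During a second phase, the symmetric argument applies whenever $D_-(k,t_h)\le2\delta$. The only other possibility is that $k=t_h$ and both $D_\pm(t_h,t_h)$ exceed $2\delta$. Then no coordinate lies in $J'$.

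\noindent\underline{Visited epochs}: Say that an epoch or a phase is \emph{visited} if it contains a time $k\le T$ with $Y_k\in J'$. The largest such time $\sigma$ is a stopping time of the walk. Suppose that epoch $h\ge1$ is visited, and condition on $\sigma$ and $X_\sigma$. For one choice of sign, $|Y_\sigma\mp\delta|\le\delta$. Since $\sigma\ge t_h$, we also have $D_\pm(\sigma,t_{h-1})>2\delta$. So the conditional expectation of $|Y_{t_{h-1}}-Y_\sigma|$ exceeds $\delta$. Jensen's inequality and the orthogonality of martingale increments give
\[\delta^2\,\prob{\mbox{epoch $h$ is visited}}\le\sum_{t_{h-1}\le k<\min(t_{h+1},T)}\EXP{(Y_k-Y_{k+1})^2}.\]
Summing over $h$ and using~\eqref{eq:qv}, we see that the expected number of visited epochs is at most $1+2R^2/\delta^2$.

\noindent\underline{Crossings}: A crossing with $Y_k,Y_{k+1}\notin J'$ is a jump of size at least $4\delta$. The expected number of these is at most $R^2/(16\delta^2)$. Any other crossing has an endpoint in $[s,\sigma]$, where $s$ is the first time of a visited phase and $\sigma$ is the stopping time of that phase. Given that a phase is visited, the strong Markov property and the induction hypothesis bound the expected number of crossings inside $[s,\sigma]$ by $K_{n-1}(\delta)$. At most two further steps have an endpoint there. Hence we may take
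\[K_n(8\delta)=\frac{R^2}{16\delta^2}+2\big(K_{n-1}(\delta)+2\big)\Big(1+\frac{2R^2}{\delta^2}\Big).\qedhere\]
\end{proof}

\section{Infinite Flow Stability of Arbitrary Chains}\label{sec:exact}
In this section $W$ is any random chain. We first attach weights to it.

The vertices of a chain can be enumerated by Borel functions of the chain. To see this, note that the pairs $(A,\pi)$, with $\pi$ an absolute probability sequence of $A$, form a compact metrizable set. The pairs in which $\pi$ is not a vertex form an $F_\sigma$ subset. The remaining pairs thus form a Borel set with finite sections, and by the Lusin--Novikov theorem~\cite[Theorem~18.10]{Kec} such a set is a countable union of graphs of Borel functions.

Let $\pi^1,\ldots,\pi^c$ be the vertices of the sample path of $W$. Define
\[\beta(k)=\frac1c\sum_{a=1}^c\pi^a(k),\qquad w(k)=\EXP{\beta(k)\mid\F_k}.\]
For an adapted jet $S$, the vector $\one_{S(k+1)}-W(k)\one_{S(k)}$ is $\F_{k+1}$-measurable. Therefore
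\begin{equation}\label{eq:sameflow}
\EXP{\Phi^W_w(S)}=\EXP{\Phi^W_\beta(S)}.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $\rho$ be an absolute probability process.
\begin{enumerate}[(a)]
\item The limits $\tilde\rho(t)^T=\lim_k\rho(k)^TW(k:t)$ exist a.s. They form an absolute probability sequence of the sample path, called the lift of $\rho$, and $\EXP{\tilde\rho(t)\mid\F_t}=\rho(t)$.
\item If $y(k)$ are bounded adapted vectors, then a.s.\ all limit points of $\rho(k)^Ty(k)$ lie between the lower and upper limits of $\tilde\rho(k)^Ty(k)$.
\item The sequence $w$ is an absolute probability process with lift $\beta$, and $\rho\le mw$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $t$, the sequence $\rho(k)^TW(k:t)$ is a bounded martingale. This gives (a).

For (b), put $Z_k=\tilde\rho(k)^Ty(k)$. For $k\ge n$ we have
$\rho(k)^Ty(k)=\EXP{Z_k\mid\F_k}\le\EXP{\sup_{l\ge n}Z_l\mid\F_k}$.
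By L\'evy's theorem, the right side tends to $\sup_{l\ge n}Z_l$. Let $n\to\infty$, and argue likewise for the lower limit.

For (c), the identity $\beta(k)^TW(k:t)=\beta(t)^T$ gives $w(k)^TW(k:t)=\EXP{\beta(t)^T\mid\F_k}$. This proves the assertions about $w$. Finally, $\tilde\rho\le\sum_a\pi^a\le m\beta$, and conditioning gives $\rho\le mw$.
\end{proof}

Thus $w$ is, up to the factor $m$, the largest absolute probability process. In particular, $W\in\Ps$ if and only if $w$ is bounded away from zero.

A union of components of $\Ginf$ is always a jet of finite flow. Our first theorem says that infinite flow stability holds exactly when there are asymptotically no other adapted ones.

\begin{theorem}[Exact Infinite Flow Theorem]\label{thm:exact}
For any random chain $W$, the following statements are equivalent:
\begin{enumerate}[(a)]
\item $W$ is almost surely infinite flow stable.
\item For every adapted jet $S$ with $\EXP{\Phi^W_w(S)}<\infty$, there is almost surely a union $V$ of components of $\Ginf$, possibly empty, such that $w(k,S(k)\triangle V)\to0$.
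\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a), and let $S$ be as in (b). By~\eqref{eq:sameflow} and Lemma~\ref{lem:det}(d), a.s.\ each $\pi^a(k,S(k))$ tends to $0$ or $1$. By Lemma~\ref{lem:det}(c), each component carries exactly one vertex. Let $V$ be the union of the components whose vertex gives the limit $1$. Then $\beta(k,S(k)\triangle V)\to0$. Lemma~\ref{lem:lift}(b), applied for each of the $2^m$ possible values of $V$, gives the same limit for $w$.

Now suppose that (a) fails. Then, with positive probability, some component $C$ carries two vertices. By countability, there are deterministic $t$, $\ell$ and an open interval $J$ with rational endpoints such that, with positive probability, some component $C$ carries vertices $\pi^a,\pi^b$ with
\[\pi^a_\ell(t)<\inf J<\sup J<\pi^b_\ell(t).\]
Apply Lemma~\ref{lem:barrier} to the trajectory $W(k:t)e_\ell$ and the interval $J$, and put $S(k)=\emptyset$ for $k<t$. The resulting jet is adapted, and $\Phi^W_\beta(S)\le K+1$. By~\eqref{eq:sameflow}, $\EXP{\Phi^W_w(S)}<\infty$.

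On the event above, Lemma~\ref{lem:det}(b) gives $\pi^a(k,S(k))\to0$ and $\pi^b(k,S(k))\to1$. Let $V$ be any union of components. If $C\subseteq V$, then $\pi^a(k,S(k)\triangle V)\to1$. Otherwise $\pi^b(k,S(k)\triangle V)\to1$. In both cases $\liminf_k\beta(k,S(k)\triangle V)\ge1/m$. By Lemma~\ref{lem:lift}(b) the same holds for $w$, so (b) fails.
\end{proof}

In the class $\Ps$ the weights disappear, and we obtain a random counterpart of the criterion in~\cite{BM}.

\begin{corollary}\label{cor:pstar}
A chain $W\in\Ps$ is a.s.\ infinite flow stable if and only if every adapted jet with
\begin{equation}\label{eq:unweighted}
\sum_k\EXP{\|\one_{S(k+1)}-W(k)\one_{S(k)}\|_1}<\infty
\end{equation}
is a.s.\ eventually constant. Weak feedback property implies this condition.
\end{corollary}
\begin{proof}
Since $w$ is bounded away from zero, \eqref{eq:unweighted} is equivalent to $\EXP{\Phi^W_w(S)}<\infty$. Also, $w(k,S(k)\triangle V)\to0$ means that $S(k)=V$ eventually. If a jet satisfying~\eqref{eq:unweighted} is eventually equal to a set $V$, then $\sum_kW_V(k)<\infty$ a.s., so $V$ is a union of components. The first assertion now follows from Theorem~\ref{thm:exact}.

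For the second, put $u=W(k)\one_{S(k)}$. The distance from $u_\ell$ to $\{0,1\}$ is at least $u_\ell(1-u_\ell)$, so
\begin{equation}\label{eq:round}
\|\one_{S(k+1)}-u\|_1\ge\sum_\ell u_\ell(1-u_\ell)=\sum_{i\in S(k),\,j\notin S(k)}W^i(k)^TW^j(k).
\end{equation}
By weak feedback, the expectation of the right side is at least $\gamma\,\EXP{\|u-\one_{S(k)}\|_1}$. Together with~\eqref{eq:unweighted} and the triangle inequality, this gives $\sum_k\EXP{\|\one_{S(k+1)}-\one_{S(k)}\|_1}<\infty$. So the jet is a.s.\ eventually constant.
\end{proof}

The last assertion recovers~\cite[Theorem~4]{TN14}. It also gives the Extended Infinite Flow Theorem of~\cite{TNapprox}: infinite flow stability passes to $\ell_1$-approximations and, by bounded convergence, from an independent chain to its expected chain.

\section{Ergodicity Classes and the Expected Chain}\label{sec:independent}
From now on $W$ is independent. Let $\bar\pi^1,\ldots,\bar\pi^{\bar c}$ be the vertices of the expected chain, and let $\bar\beta$ be their average. Every absolute probability sequence of $\bar W$ is an absolute probability process of $W$. We write $\tilde\pi^r$ for the lift of $\bar\pi^r$. We first show that each vertex of $\bar W$ splits into equal parts, as in Example~\ref{ex:swap}.

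\begin{theorem}[Equal-Weight Decomposition]\label{thm:decomp}
Let $W$ be any independent chain. There are deterministic positive integers $c_1,\ldots,c_{\bar c}$ such that $W$ a.s.\ has rank $c=\sum_rc_r$, and $w=\sum_r(c_r/c)\bar\pi^r$. There are also adapted jets $S_{r,a}$, for $r\in[\bar c]$ and $a\in[c_r]$, which partition $[m]$ at every time (empty parts being allowed) and satisfy $\EXP{\Phi^W_w(S_{r,a})}<\infty$. Almost surely:
\begin{enumerate}[(a)]
\item $\bar\pi^r(k,S_{r,a}(k))\to1/c_r$ for all $r,a$.
\item For every trajectory there are numbers $\xi_{r,a}$ such that
\[\sum_{i\in S_{r,a}(k)}\bar\pi^r_i(k)\,|x_i(k)-\xi_{r,a}|\to0 .\]
For some trajectory these $c$ numbers are distinct.
\item A component $C$ carries $\sum c_r$ vertices of $W$, where the sum is over the $\bar\pi^r$ carried by $C$.
\end{enumerate}
In particular, $W$ is a.s.\ ergodic (respectively, infinite flow stable) if and only if $\bar W$ is so and all $c_r$ equal $1$.
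\end{theorem}
\begin{proof}
Let $\G_t=\sigma(W(k):k\ge t)$. Call a random absolute probability sequence $\pi$ of the sample path \emph{future-measurable} if each $\pi(t)$ is $\G_t$-measurable, up to null sets. For such $\pi$, independence shows that $\EXP{\pi}$ is an absolute probability sequence of $\bar W$, and that
\[\EXP{\pi(t)^T\mid\F_k}=\EXP{\pi(k)}^TW(k:t)\qquad\mbox{for }k\ge t.\]
Letting $k\to\infty$, we see that $\pi$ is the lift of its mean. Conversely, lifts of deterministic sequences are future-measurable. Lifting is therefore an affine bijection from the simplex of $\bar W$ onto the set of future-measurable sequences.

\noindent\underline{Equal weights}: An absolute probability sequence is determined by its restriction to $k\ge t$. Restriction is an affine bijection onto the simplex of the truncated chain $\{W(k)\}_{k\ge t}$. So the restricted vertices, as an unordered set, are a function of the truncated chain. In particular, $\beta$ is future-measurable and $w=\EXP{\beta}$.

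Write $\tilde\pi^r$ as a convex combination of the vertices of the sample path. Let $O_r$ be the set of vertices with the largest coefficient, and let $\pi'$ be their average. The coefficients can be computed from the restrictions to $k\ge t$, for any $t$. Hence $\pi'$ is future-measurable and, by Kolmogorov's 0-1 law, $|O_r|$ a.s.\ equals a constant $c_r$. The largest coefficient is at least $1/m$, so
\[\tilde\pi^r=\tfrac1{2m}\pi'+\big(1-\tfrac1{2m}\big)\pi''\]
for a future-measurable absolute probability sequence $\pi''$. Take expectations. Since $\bar\pi^r$ is a vertex, $\EXP{\pi'}=\bar\pi^r$, and therefore $\pi'=\tilde\pi^r$. Thus $\tilde\pi^r$ is the \emph{uniform} average of $O_r$.

For $r\ne s$, we have $\EXP{\|\tilde\pi^r(k)-\tilde\pi^s(k)\|_1}\ge\|\bar\pi^r(k)-\bar\pi^s(k)\|_1\to2$. A vertex common to $O_r$ and $O_s$ would force $\|\tilde\pi^r(k)-\tilde\pi^s(k)\|_1\le2-2/m$ for all $k$. So the sets $O_r$ are a.s.\ disjoint. They cover all vertices, because $\beta$ is future-measurable and hence a convex combination of the $\tilde\pi^r$. This proves the formulas for $c$ and $w$. Next, $\tilde\pi^r(k,C)$ tends to the fraction of $O_r$ carried by $C$, and its mean is $\bar\pi^r(k,C)$. This proves (c). The final assertion of the theorem follows from (c) and Lemma~\ref{lem:det}(c).

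\noindent\underline{One trial}: Number the pairs $(r,a)$ by $n\in[c]$, and let $r(n)$ be the first entry of pair $n$. For $z\in[c]^m$, let $B(t,z)\in\G_t$ be the event that the vertices can be numbered so that
\[\pi^n\in O_{r(n)}\quad\mbox{and}\quad|\pi^n(t)^Tz-n|<\tfrac13\qquad\mbox{for all }n\in[c].\]
Almost surely, for every large $t$ one of these events occurs. Indeed, fix a numbering with $\pi^n\in O_{r(n)}$, let $z_i$ be an $n$ that maximizes $\pi^n_i(t)$, and use Lemma~\ref{lem:det}(a). Hence there is a deterministic $t_*$ such that, for each $t\ge t_*$, some deterministic $z_t$ makes $B_t=B(t,z_t)$ have probability at least $p=c^{-m}/2$.

The \emph{trial started at $t$} is the following partition. Apply Lemma~\ref{lem:barrier} to $x(k)=W(k:t)z_t$ and each interval $(n+\frac13,n+\frac23)$, $1\le n<c$, to obtain barriers $d^n_k$. Put $d^0_k=-\infty$, $d^c_k=\infty$ and
\[S_n(k)=\{i:\ d^{n-1}_k<x_i(k)\le d^n_k\}\qquad\mbox{for }k\ge t.\]
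These sets are adapted. From time $t$ on, each $S_n$ has flow at most $2K$ with respect to $\beta$, where $K=K(m,m,1/3)$. On $B_t$, Lemma~\ref{lem:det}(b) gives
\begin{equation}\label{eq:success}
\pi^n(k,S_n(k))\to1\qquad\mbox{for all }n\in[c].
\end{equation}

\noindent\underline{Restarting}: Before time $t_*$, let $S_1(k)=[m]$ and let the other parts be empty. Start a trial at $t_*$. Abandon a trial started at $t$ at the first $k>t$ with $\prob{B_t\mid\F_k}<p/2$, and start a new trial at that time. The resulting jets are adapted.

By independence, $\prob{B_t\mid\F_t}\ge p$. Optional stopping shows that, given $\F_t$, the trial is abandoned with probability at most $(1-p)/(1-p/2)<1$. So the number $N$ of trials has finite mean. Each step into a new trial adds at most $1$ to the flow. Thus $\Phi^W_\beta(S_n)\le(2K+1)N$, and~\eqref{eq:sameflow} gives $\EXP{\Phi^W_w(S_n)}<\infty$. The last trial is never abandoned, so by L\'evy's 0-1 law its event $B_t$ occurs a.s. Hence~\eqref{eq:success} holds a.s., with the numbering of the vertices given by that event.

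Let $r=r(n)$. By~\eqref{eq:success}, $\tilde\pi^r(k,S_n(k))\to1/c_r$, and Lemma~\ref{lem:lift}(b) gives (a). For a trajectory $x(k)=W(k:s)e_\ell$, put $\xi_n=\pi^n(s)^Tx(s)$. By~\eqref{eq:success} and Lemma~\ref{lem:det}(b), for every rational $q$,
\[\sum_{i\in S_n(k)}\tilde\pi^r_i(k)\,|x_i(k)-q|\to|\xi_n-q|/c_r .\]
By Lemma~\ref{lem:lift}(b), the same holds with $\bar\pi^r$ in place of $\tilde\pi^r$. Letting $q\to\xi_n$ gives (b) for these countably many trajectories, and linearity gives it for all. The trajectory used in the last trial has distinct values $\xi_n$.
\end{proof}

Equal weights are an arithmetic constraint. This lets us say exactly when the feedback hypothesis of~\cite{TNapprox} can be deleted. For finite automata, the ``if'' part of (b) below is a known consequence of Friedman's theorem~\cite{Fri,GP}.

\begin{corollary}\label{cor:arith}
Fix a stochastic vector $\pi>0$, and consider the independent chains with $\pi^T\bar W(k)=\pi^T$ for all $k$.
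\begin{enumerate}[(a)]
\item All of them are a.s.\ infinite flow stable if and only if the $2^m$ numbers $\pi(S)$ are distinct.
\item All of those with an ergodic expected chain are a.s.\ ergodic if and only if $[m]$ has no partition into two or more sets of equal $\pi$-weight.
\item Let $m$ be prime and $\pi=e/m$. Such a chain is a.s.\ ergodic if and only if $\bar W$ is ergodic and $\sum_k\EXP{\min_\Pi\|W(k)-\Pi\|}=\infty$, where $\Pi$ ranges over the permutation matrices.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Let $S$ be an adapted jet satisfying~\eqref{eq:unweighted}. By Lemma~\ref{lem:det}(d), its weight converges a.s.\ under every vertex of the sample path, and hence under the lift of $\pi$. By Lemma~\ref{lem:lift}(b), $\pi(S(k))$ converges a.s. If the subset sums are distinct, $S(k)$ is eventually constant and Corollary~\ref{cor:pstar} applies.

Otherwise there are disjoint nonempty sets $S,T$ with $\pi(S)=\pi(T)$. Let $A_{ij}=\pi_j/\pi(S)$ when $(i,j)\in(S\times T)\cup(T\times S)$, let $A_{ii}=1$ for $i\notin S\cup T$, and let all other entries vanish. Then $\pi^TA=\pi^T$, and $A$ exchanges $\one_S$ and $\one_T$. The constant chain $A$ is not stable.

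(b) If $\bar W$ is ergodic, its only vertex is $\pi$. Since $\pi(S)$ takes finitely many values, the parts in Theorem~\ref{thm:decomp} eventually have weight exactly $1/c$. If no partition into two or more equal parts exists, then $c=1$.

Conversely, let $T_1,\ldots,T_c$ be such a partition, and let $\sigma_k$ be independent uniform permutations of $[c]$. Put $W_{ij}(k)=c\pi_j$ for $i\in T_a$ and $j\in T_{\sigma_k(a)}$, $a\in[c]$, with all other entries zero. Then $\bar W(k)=e\pi^T$, while $W(k)$ permutes the vectors $\one_{T_a}$.

(c) If the series converges, then $W$ is a.s.\ an $\ell_1$-approximation of a chain of permutation matrices, and is not ergodic. Ergodicity of $\bar W$ is necessary by Theorem~\ref{thm:decomp}. Suppose now that $\bar W$ is ergodic and $W$ is not a.s.\ ergodic. As in (b), $c$ divides $m$, so $c=m$ and the parts are eventually singletons. For large $k$, let $\Pi(k)$ be the permutation matrix sending each $\one_{S_{1,a}(k)}$ to $\one_{S_{1,a}(k+1)}$. Finiteness of the flows gives $\sum_k\|W(k)-\Pi(k)\|<\infty$ a.s. By independence and boundedness, the series in (c) converges.
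\end{proof}

We now turn to the removal of the steady state. The next condition says that a typical row of $W(k)$ is spread over the agents comparably to the corresponding row of $\bar W(k)$.

\begin{definition}
An independent chain has spreading property if there is $\kappa>0$ such that, for all $k$ and $S\subseteq[m]$, the vectors $u=W(k)\one_S$ and $\bar u=\bar W(k)\one_S$ satisfy
\begin{equation}\label{eq:spread}
\sum_i\bar\beta_i(k+1)\,\EXP{u_i(1-u_i)}\ge\kappa\sum_i\bar\beta_i(k+1)\,\bar u_i(1-\bar u_i).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:spread}
An independent chain has spreading property if it is strongly aperiodic, or if it is in $\Ps$ and has weak feedback property.
\end{lemma}
\begin{proof}
In the first case, \eqref{eq:spread} holds term by term with $\kappa=\gamma$. For $i\notin S$ we have $1-u_i\ge W_{ii}(k)$, so $\EXP{u_i(1-u_i)}\ge\EXP{W_{ii}(k)u_i}\ge\gamma\bar u_i$. For $i\in S$, pass to the complement of $S$.

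In the second case, $w$ is bounded away from zero and $w\le m\bar\beta$. So all entries of $\bar\beta$ are at least some $p>0$. By the identity in~\eqref{eq:round} and weak feedback, the left side of~\eqref{eq:spread} is at least $p\gamma\|\bar u-\one_S\|_1\ge p\gamma\sum_i\bar u_i(1-\bar u_i)$.
\end{proof}

Call an index $i$ \emph{influential} if $\liminf_k\bar\beta_i(k)>0$. Under the hypotheses of~\cite{TNapprox}, the unperturbed chain has spreading property and all its indices are influential.

\begin{theorem}[Infinite Flow Theorem Without a Steady State]\label{thm:transfer}
Let $W$ be an independent chain with spreading property, for instance any strongly aperiodic one. Then $W$ a.s.\ has the same rank as $\bar W$, and the following hold:
\begin{enumerate}[(a)]
\item $W$ is a.s.\ ergodic if and only if $\bar W$ is ergodic.
\item A component of $\Ginf$ is a.s.\ ergodic for $W$ if and only if it is ergodic for $\bar W$. In particular, $W$ is a.s.\ infinite flow stable if and only if $\bar W$ is infinite flow stable.
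\item For influential $i$ and $j$, each of the relations $i\lra j$ and $i\lrA j$ holds a.s.\ for $W$ if and only if it holds for $\bar W$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $r$ and let $S=S_{r,1}$ be the jet from Theorem~\ref{thm:decomp}. Put $u=W(k)\one_{S(k)}$ and $\bar u=\bar W(k)\one_{S(k)}$. Since $|u_i-\bar u_i|\le u_i(1-\bar u_i)+\bar u_i(1-u_i)$, we have
\[\EXP{|u_i-\bar u_i|\mid\F_k}\le2\bar u_i(1-\bar u_i).\]
The set $S(k)$ is independent of $W(k)$, so~\eqref{eq:spread} applies conditionally on $\F_k$. It yields
\[\EXP{\|u-\bar u\|_{\bar\beta(k+1)}}\le\frac2\kappa\sum_i\bar\beta_i(k+1)\EXP{u_i(1-u_i)}\le\frac2\kappa\,\EXP{\|\one_{S(k+1)}-u\|_{\bar\beta(k+1)}}.\]
Sum over $k$, and use the triangle inequality and $\bar\beta\le mw$. We obtain
\[\EXP{\Phi^{\bar W}_{\bar\beta}(S)}\le\Big(1+\frac2\kappa\Big)\,m\,\EXP{\Phi^W_w(S)}<\infty .\]
Thus almost every realization of $S$ has finite flow \emph{in the expected chain}, with respect to $\bar\pi^r\le m\bar\beta$. By Lemma~\ref{lem:det}(d) applied to $\bar W$, the limit of $\bar\pi^r(k,S(k))$ is $0$ or $1$. By Theorem~\ref{thm:decomp}(a), it is $1/c_r$. Hence $c_r=1$ for every $r$. The equality of ranks and parts (a) and (b) now follow from Theorem~\ref{thm:decomp} and Lemma~\ref{lem:det}(c).

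For (c), let $r_i(k)$ be an $r$ that maximizes $\bar\pi^r_i(k)$. This is a deterministic sequence. Theorem~\ref{thm:decomp}(a),(b) give $\|x(k)-\xi_{r,1}e\|_{\bar\pi^r(k)}\to0$ for every $r$. So $x_i(k)-\xi_{r_i(k),1}\to0$ for every influential $i$ and every trajectory, and for some trajectory the $\xi_{r,1}$ are distinct. Consequently, a.s., $i\lra j$ if and only if $r_i(k)=r_j(k)$ eventually, and $i$ is ergodic if and only if $r_i(k)$ is eventually constant. The same description holds for $\bar W$, which is itself an independent chain with spreading property and the same vertices $\bar\pi^r$.
\end{proof}

The condition on the expected chain in Theorem~\ref{thm:transfer}(b) cannot be weakened, even if only convergence is sought.

\begin{proposition}\label{prop:optimal}
Let $A$ be a deterministic chain with $A_{ii}(k)\ge\gamma$ for all $i,k$, where $0<\gamma<1$. Every strongly aperiodic independent chain with expected chain $A$ is a.s.\ stable if and only if $A$ is infinite flow stable.
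\end{proposition}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:transfer}. For necessity, choose all rows of all $W(k)$ independently, letting row $i$ equal $\gamma e_i^T+(1-\gamma)e_j^T$ with probability $(A_{ij}(k)-\gamma I_{ij})/(1-\gamma)$. This chain is strongly aperiodic and has mean $A$, so it is a.s.\ stable. Suppose $i\ne j$ and $\sum_kA_{ij}(k)=\infty$. By the Borel--Cantelli lemma, $x_i(k+1)=\gamma x_i(k)+(1-\gamma)x_j(k)$ infinitely often, so $x_i$ and $x_j$ have the same limit. Hence $W$ is a.s.\ infinite flow stable, and so is $A$ by Theorem~\ref{thm:transfer}.
\end{proof}

Example~\ref{ex:swap} shows that weak feedback alone does not suffice in Theorem~\ref{thm:transfer}. The next two examples show that the feedback constant cannot be allowed to decay, and that part (c) fails for indices that are not influential.

\begin{example}
Let $\gamma_k\in(0,\frac12)$ satisfy $\liminf_k\gamma_k=0$, and choose an infinite set $T$ with $\sum_{k\in T}\gamma_k<\infty$. Let $m=2$ and let $\Pi$ be the matrix exchanging the two coordinates. Put $W(k)=I$ for $k\notin T$. For $k\in T$, independently, let $W(k)$ be $I$ or $\gamma_kI+(1-\gamma_k)\Pi$ with equal probability. Then $W_{ii}(k)\ge\gamma_k$. At a time $k\in T$, the expected matrix multiplies $|x_1-x_2|$ by $\gamma_k$, while $W(k)$ multiplies it by at least $1-2\gamma_k$. So $\bar W$ is ergodic and $W$ is not.
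\end{example}

\begin{example}\label{ex:moments}
For every $n$, there are two strongly aperiodic independent chains whose entries have the same joint moments up to order $n$, such that one is a.s.\ stable and the other is a.s.\ not. Following the pattern of~\cite[Example~1]{TNapprox}, let agents $1$ and $3$ keep their values and let
\[x_2(k+1)=\tfrac12x_2(k)+\tfrac12\big((1-\theta_k)x_1(k)+\theta_kx_3(k)\big),\]
with independent $\theta_k\in[0,1]$. Put $\varepsilon_k=1/\log(k+3)$. In the first chain, $\theta_k$ is uniform on $[0,\varepsilon_k]$. This chain is stable, and $1\lrA2$.

For the second chain, let $q_k$ be the polynomial of degree at most $n$ with $\int_0^1v^lq_k(v)\,dv=\varepsilon_k^{-l}$ for $0\le l\le n$. Then $|q_k|\le L\varepsilon_k^{-n}$ on $[0,1]$, where $L\ge1$ depends only on $n$. Put $p_k=\varepsilon_k^n/L$. Let $\theta_k$ have an atom of mass $p_k$ at $1$ and density $(1-p_kq_k(\theta/\varepsilon_k))/\varepsilon_k$ on $[0,\varepsilon_k]$. Its moments of orders $0,\ldots,n$ are those of the uniform law. Since $\sum_kp_k=\infty$, a.s.\ $\theta_k=1$ infinitely often, while $\theta_k\to0$ in probability. Starting from $x(0)=e_3$, we have $\theta_k=2x_2(k+1)-x_2(k)$. So $x_2(k)$ a.s.\ does not converge.
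\end{example}

\section{Applications}\label{sec:applications}
We revisit the two applications of~\cite{TNapprox}. There, symmetry assumptions were needed to secure a common steady state.

\subsection{Broadcast Gossip on Directed Networks}
Let $N_i(k)\subseteq[m]\setminus\{i\}$ be the deterministic set of agents who can hear agent $i$ at time $k$. No symmetry is assumed. Independently of the past, one agent is selected, agent $i$ with probability $q_i(k)$, and broadcasts its value. Thus
\[W(k)=I-\alpha(k)\sum_{j\in N_i(k)}e_j(e_j-e_i)^T\qquad\mbox{with probability }q_i(k),\]
where $0\le\alpha(k)\le\alpha<1$.

\begin{corollary}
Let $A$ be the deterministic chain with off-diagonal entries $A_{ji}(k)=\alpha(k)q_i(k)$ for $j\in N_i(k)$, and zero otherwise. The broadcast model is a.s.\ ergodic (respectively, infinite flow stable) if and only if $A$ is.
\end{corollary}
\begin{proof}
We have $\bar W=A$ and $W_{ii}(k)\ge1-\alpha$, so Theorem~\ref{thm:transfer} applies.
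\end{proof}

Every deterministic consensus criterion can therefore be applied to $A$, including criteria for networks with a leader.

\subsection{Correlated Link Failures}
Let $W$ be a strongly aperiodic independent chain. Let $F(k)$ be binary random matrices that are independent in time and independent of $W$. Put $p_{ij}(k)=\prob{F_{ij}(k)=1}$. The failure probabilities may differ between links, and simultaneous failures may be correlated in any way. Define the stochastic matrix $U(k)$ by $U_{ij}(k)=W_{ij}(k)(1-F_{ij}(k))$ for $i\ne j$, so that the weight of a failed link moves to the diagonal.

\begin{corollary}
The chain $U$ is a.s.\ ergodic (respectively, infinite flow stable) if and only if the deterministic chain with off-diagonal entries $(1-p_{ij}(k))\bar W_{ij}(k)$ is. In particular, correlations between simultaneous failures have no effect on either property.
\end{corollary}
\begin{proof}
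The chain $U$ is independent and has the stated expected chain. Since $U_{ii}(k)\ge W_{ii}(k)$, for $i\ne j$ we have
\[\EXP{U_{ii}(k)U_{ij}(k)}\ge(1-p_{ij}(k))\,\EXP{W_{ii}(k)W_{ij}(k)}\ge\gamma\,\EXP{U_{ij}(k)}.\]
So $U$ is strongly aperiodic, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Infinite flow stability of a random chain is equivalent to the absence of nontrivial adapted jets of finite expected flow. For independent chains, the only way to lose it when passing from the expected chain to the random one is a splitting into parts of equal weight. Strong aperiodicity excludes such a splitting, and so does a steady state with distinct subset sums. We have not described the almost sure behavior of an index that is not influential and lies in a non-ergodic component. Example~\ref{ex:moments} shows that no finite number of moments can provide such a description.

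\end{document}
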